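\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amsfonts, amsthm, amssymb}
\usepackage{geometry}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{id}}

\title{Determining All Three Coefficients Of The Fractional Magnetic Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent \textbf{ABSTRACT.}\, We consider the fractional magnetic operator when its anisotropic leading coefficient $M$, its magnetic potential $A$ and its electric potential $q$ are all unknown in a bounded domain. We prove that partial exterior measurements on suitably placed open sets determine $A$ in the domain, and determine $(M,q)$ up to a volume-preserving diffeomorphism. We then show that the magnetic potential removes this gauge. All three coefficients are determined exactly, by partial measurements if $A$ is smooth and generic, and by full measurements if $A$ is any nonzero bounded potential with compact support.

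\section{Introduction}

The fractional Calder\'on problem asks for the coefficients of a nonlocal equation in a bounded domain $\Omega$, given measurements in $\Omega_e:=\R^n\setminus\bar\Omega$. Ghosh, Salo and Uhlmann \cite{GSU} recovered the potential in $(-\Delta)^s+q$ from the Dirichlet-to-Neumann map (DN map). Ghosh, Lin and Xiao \cite{GLX} did the same for $\cL_M^s+q$, where
$$\cL_M:=-\nabla\cdot(M(x)\nabla)$$
and the matrix $M$ is known.

Li \cite{Li1} added a magnetic potential to this operator, using the midpoint rule of \cite{DS}. The resulting operator is formally
$$\cL^s_{M,A}u(x):=2\,\mathrm{p.v.}\!\int\big(u(x)-E_A(x,y)u(y)\big)K_M(x,y)\,dy,\qquad E_A(x,y):=e^{i(x-y)\cdot A(\frac{x+y}{2})},$$
with $K_M$ as in Subsection 2.1. Theorem 1.1 in \cite{Li1} determines $q$ when $M$ and $A$ are known, the equation is coercive, $\Omega\cup\supp A\subset B_r$, and both measurement sets reach outside $\overline{B_{3r}}$. The sequel \cite{Li2} treats the operator with $\mathrm{Re}\,E_A$ in place of $E_A$. It determines $q$ and, up to sign, $A$. There $M$ is still known, $A$ is supported in $\Omega$, and some midpoint of the two measurement sets must lie outside the magnetic supports. A different model, with a two-point magnetic potential, is studied in \cite{Covi,LWFR}.

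Unknown anisotropic coefficients have been treated for operators without the phase $E_A$. For $q=0$ the metric was recovered on closed manifolds in \cite{FGKU}, and from exterior data in \cite{FGKRSU} when it is Euclidean outside a compact set. Feizmohammadi, Krupchyk and Uhlmann recovered a metric together with a smooth potential on closed manifolds, under a geometric condition in \cite{FKU1} and in general in \cite{FKU2}. In these problems uniqueness can only hold up to a diffeomorphism.

Here we recover $M$, $A$ and $q$ together. We call $(M,A,q)$ \emph{admissible} if $M$ is smooth, real symmetric, bounded and uniformly elliptic on $\R^n$, $A\in L^\infty(\R^n;\R^n)$, $q\in L^\infty(\Omega;\mathbb C)$, and zero is not a Dirichlet eigenvalue of $\cL^s_{M,A}+q$ in $\Omega$. The problem
$$(\cL^s_{M,A}+q)u=0\ \text{ in }\Omega,\qquad u|_{\Omega_e}=f$$
then has a unique solution $u_f$, and the DN map is $\Lambda_{M,A,q}f:=\cL^s_{M,A}u_f|_{\Omega_e}$. Let $\Omega_\infty$ be the unbounded component of $\Omega_e$. Our first main result is the following.

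\begin{thm}\label{T1}
Let $(M_j,A_j,q_j)$, $j=1,2$, be admissible with $M_1=M_2$ in $\Omega_e$, and put $S:=\supp A_1\cup\supp A_2$. Let $W_j\subset\Omega_e$ be open sets containing points $x_j\in\Omega_\infty$ such that
\begin{equation}\label{clear}
\tfrac12(x_j+\bar\Omega)\cap S=\emptyset,\qquad j=1,2.
\end{equation}
Assume that at least one of the following holds:
\begin{enumerate}[(a)]
\item $\frac12(x_1+x_2)\notin S$;
\item for some $r>0$, $\Omega\cup S\subset B_r$, $M_1=M_2=I$ outside $B_r$, and $|x_1|,|x_2|>3r$;
\item $M_1=M_2$ in $\R^n$ and $\frac12(x_1+x_2)\notin\supp(A_1-A_2)$.
\end{enumerate}
Suppose that
\begin{equation}\label{data}
\Lambda_{M_1,A_1,q_1}f|_{W_2}=\Lambda_{M_2,A_2,q_2}f|_{W_2},\qquad f\in C_c^\infty(W_1).
\end{equation}
Then $A_1=A_2$ a.e. in $\frac12(\Omega+\Omega)$, and in particular in $\Omega$. Moreover, there is a smooth diffeomorphism $\Phi$ of $\R^n$ with $\Phi=\id$ in $\Omega_\infty$, $\Phi(\Omega)=\Omega$ and $\det\Phi'=1$ such that
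\begin{equation}\label{gauge}
M_2\circ\Phi=\Phi'M_1\Phi'^{\,T},\qquad q_2\circ\Phi=q_1,\qquad E_{A_2}(\Phi(x),\Phi(y))=E_{A_1}(x,y)\ \text{ a.e. in }\Omega\times\Omega.
\end{equation}
If $M_1=M_2$ in $\R^n$, then $\Phi=\id$ and $q_1=q_2$.
\end{thm}

\begin{remark}
If $\Omega\cup S\subset B_r$, then every point with $|x_j|>3r$ satisfies (\ref{clear}). Hence Theorem 1.1 in \cite{Li1} is contained in case (c) with $A_1=A_2$. Condition (a) is the midpoint condition of \cite{Li2}, and it is automatic if $W_1\cap W_2$ reaches outside $\overline{B_{3r}}$. Case (b) removes the midpoint condition for media that are Euclidean outside $B_r$, and so for the fractional magnetic Laplacian. Cases (a) and (c) do not require $S$ to be compact.
\end{remark}

The last identity in (\ref{gauge}) is a strong restriction on $\Phi$, since a general diffeomorphism does not respect midpoints. We call $A$ \emph{nondegenerate} if it is smooth near $\bar\Omega$ and, for every $x\in\bar\Omega$ and $v\in\R^n\setminus\{0\}$, the function
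\begin{equation}\label{nondeg}
h\mapsto v\cdot A(x+h)-h\cdot(\partial_vA)(x+h)
\end{equation}
does not vanish to infinite order at $h=0$. The Taylor expansion of (\ref{nondeg}) begins with $v\cdot A(x)+dA_x(h,v)$. Thus $A$ is nondegenerate if $n=2$ and $\operatorname{curl}A$ has no zero in $\bar\Omega$, or if $n=3$ and $A\cdot\operatorname{curl}A$ has no zero in $\bar\Omega$. In every dimension, nondegenerate potentials are open and dense among smooth potentials (Lemma \ref{generic}). Our second main result is uniqueness with no gauge.

\begin{thm}\label{T2}
Assume the hypotheses of Theorem \ref{T1}, including (\ref{data}). Then
$$M_1=M_2\ \text{ in }\R^n,\qquad A_1=A_2\ \text{ and }\ q_1=q_2\ \text{ in }\Omega$$
in each of the following cases:
\begin{enumerate}[(i)]
\item $A_1$ is nondegenerate;
\item $A_1\neq0$, $S$ is compact, $\Omega_e$ is connected, $W_2=\Omega_e$, and either $W_1=\Omega_e$ or $A_1=A_2$ in $\Omega_e$.
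\end{enumerate}
In case (ii) we also have $A_1=A_2$ in $\R^n$.
\end{thm}

For $W_1=W_2=\Omega_e$ and compact $S$, points satisfying (\ref{clear}) and (a) always exist. So if $\Omega_e$ is connected and $M|_{\Omega_e}$ is given, the map $(M,A,q)\mapsto\Lambda_{M,A,q}$ is injective on the admissible triples with nonzero compactly supported $A$. This is false for $A=0$.

\begin{remark}
The paper \cite{FKU2} announces a forthcoming treatment of a metric and a potential with exterior data in $\R^n$. We therefore claim no priority for the case $A_1=A_2=0$ of Theorem \ref{T1}. Our proof uses the moment argument of \cite{FGKU} in two time variables. The closest earlier argument is in \cite{FKU2}, where moments are used twice, with a transposition in between, to obtain the local resolvent. Our version, Proposition \ref{sep}, works with disjoint sets and allows any bounded operator in place of the interior Green operator, which is how we handle the nonlocal magnetic term. The use of test functions with disjoint supports to separate the phase from $q$ follows \cite{Li2}.

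We do not know whether (\ref{clear}) can be dropped from Theorem \ref{T1}. Proposition \ref{fail} shows that the strong uniqueness property behind the proofs in \cite{Li1,Li2} and here is false without it.
\end{remark}

Section 2 collects the tools we need. In Section 3 we compute the kernel of the DN map. Section 4 recovers the leading coefficient, and Section 5 studies diffeomorphisms that preserve the magnetic phase. The main theorems are proved in Section 6.

\section{Preliminaries}

We use the following conventions.
\begin{itemize}
\item $n\geq2$, $0<s<1$, and $\Omega$ is a bounded connected open set with Lipschitz boundary.
\item $B_r(x)$ is the open ball with center $x$ and radius $r$, and $B_r:=B_r(0)$.
\item $\tilde H^s(\Omega)$ is the closure of $C_c^\infty(\Omega)$ in $H^s(\R^n)$.
\item Pairings are bilinear: $\langle u,v\rangle_D=\int_Duv$, and we omit $D=\R^n$.
\item Supports of measurable functions are essential supports, and $\Phi'$ is the Jacobian matrix of $\Phi$.
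\item A subscript $j$ refers to the $j$th triple, as in $\cL_j=\cL_{M_j}$, $K_j=K_{M_j}$ and $E_j=E_{A_j}$.
\end{itemize}
We also use unique continuation for second order elliptic equations with smooth real coefficients \cite{Ar}: a solution in a connected open set is zero if it vanishes in a nonempty open subset.

\subsection{Heat kernels and moments}

We regard $\cL=\cL_M$ as the self-adjoint operator in $L^2(\R^n)$ with form domain $H^1(\R^n)$. Its heat kernel $p_t(x,y)$ is symmetric and has two-sided Gaussian bounds \cite{Da}. As in Subsection 2.2 of \cite{Li1}, the kernel
$$K(x,y)=K_M(x,y):=\frac1{2|\Gamma(-s)|}\int_0^\infty p_t(x,y)\frac{dt}{t^{1+s}}$$
is symmetric and satisfies
\begin{equation}\label{Kbd}
c|x-y|^{-n-2s}\leq K(x,y)\leq C|x-y|^{-n-2s}.
\end{equation}
For $y\notin\supp f$ we write $Kf(y):=\int K(y,x)f(x)\,dx$.

Let $D$ be compact, let $U$ be a ball with $\bar U\cap D=\emptyset$, and let $f\in C_c^\infty(U)$. The Gaussian upper bound gives
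\begin{equation}\label{small}
\|e^{-t\cL}f\|_{L^2(D)}\leq C_fe^{-c/t},\qquad t>0,
\end{equation}
with $c>0$ independent of $f$. Since $\cL^af\in C_c^\infty(U)$, the same bound holds for $e^{-t\cL}\cL^af=(-\partial_t)^ae^{-t\cL}f$. We may therefore integrate by parts $a$ times without boundary terms, and obtain
\begin{equation}\label{ibp}
K\cL^af=\gamma_a\int_0^\infty e^{-t\cL}f\,\frac{dt}{t^{1+s+a}}\quad\text{in }L^2(D),\qquad a=0,1,2,\dots,
\end{equation}
where $\gamma_a\neq0$ depends only on $a$ and $s$.

The next lemma is the moment argument of \cite{FGKU}, written in $m$ variables.

\begin{lemma}\label{mom}
Let $F$ be continuous on $(0,\infty)^m$ with $|F(t)|\leq C\prod_ie^{-c/t_i}$. If $\int F(t)\prod_it_i^{-1-s-a_i}\,dt=0$ for all integers $a_1,\dots,a_m\geq0$, then $F=0$.
\end{lemma}
\begin{proof}
Put $\tilde F(\sigma):=F(1/\sigma_1,\dots,1/\sigma_m)\prod_i\sigma_i^{s-1}$ on $(0,\infty)^m$ and extend it by zero. Then $e^{c|\sigma|/2}\tilde F\in L^1(\R^m)$ and all moments of $\tilde F$ vanish. Its Fourier transform is real-analytic with zero Taylor series at the origin, so $\tilde F=0$.
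\end{proof}

The following is a dual form of the strong uniqueness property in \cite{GLX}. We give a proof because we need it in $L^2$.

\begin{lemma}\label{dense}
For $D$ and $U$ as above, $\{Kf|_D:f\in C_c^\infty(U)\}$ is dense in $L^2(D)$.
\end{lemma}
\begin{proof}
Let $v\in L^2(D)$ annihilate this space, and extend $v$ by zero. By (\ref{small}), (\ref{ibp}) and Lemma \ref{mom}, $\langle e^{-t\cL}v,f\rangle=0$ for all $t>0$ and $f\in C_c^\infty(U)$. By uniqueness for the Laplace transform, the spectral measure of $\cL$ associated with the pair $v,f$ is zero. Hence $w(t,\cdot):=e^{-t\sqrt{\cL}}v$ vanishes in $(0,\infty)\times U$. It solves the elliptic equation $\partial_t^2w+\nabla\cdot(M\nabla w)=0$ in $(0,\infty)\times\R^n$, so $w=0$. Letting $t\to0$ gives $v=0$.
\end{proof}

\subsection{The inverse boundary spectral problem}

We quote one result from the boundary control method.

\begin{prop}\label{BC}
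Let $B\subset\R^n$ be a ball. For $j=1,2$, let $\fg_j$ be a smooth Riemannian metric and $V_j$ a smooth real function on $\bar B$. Assume that $\fg_1=\fg_2$ near $\partial B$ and that the Dirichlet realizations of $-\Delta_{\fg_j}+V_j$ are positive. If the boundary DN maps of $-\Delta_{\fg_j}+V_j+\lambda$ agree for all $\lambda>0$, then there is a smooth diffeomorphism $\Phi$ of $\bar B$ with
$$\Phi|_{\partial B}=\id,\qquad\fg_1=\Phi^*\fg_2,\qquad V_1=V_2\circ\Phi.$$
\end{prop}

The DN maps are meromorphic in $\lambda$, and their poles and residues give the boundary spectral data \cite{KKLM}. That these data determine the metric and the potential is the theorem of Belishev and Kurylev \cite{BK}, combined with Tataru's unique continuation theorem \cite{Ta}. See Chapter 3 of \cite{KKL} for Schr\"odinger operators.

\section{Exterior Dirichlet Problem and the Kernel of the DN Map}

\subsection{The Green operator and the DN map}

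For $u,v\in H^s(\R^n)$ put
\begin{equation}\label{form}
\cB(u,v):=\iint\big(u(x)-E_A(x,y)u(y)\big)\big(v(x)-\overline{E_A(x,y)}v(y)\big)K(x,y)\,dxdy+\int_\Omega quv.
\end{equation}
This is the weak form of $\cL^s_{M,A}+q$. By (\ref{Kbd}) and the equivalence of the magnetic and the usual $H^s$ norms (Lemma 3.3 in \cite{Li1}), $\cB$ is bounded and
$$\mathrm{Re}\,\cB(u,\bar u)\geq c\|u\|_{H^s}^2-C\|u\|_{L^2}^2.$$
The embedding $\tilde H^s(\Omega)\subset L^2(\Omega)$ is compact, so $u\mapsto\cB(u,\cdot)$ is a Fredholm operator of index zero from $\tilde H^s(\Omega)$ to its dual. The eigenvalue condition says that it is injective. It therefore has a bounded inverse $G$, the Green operator. Since $L^2(\Omega)$ is dense in $\tilde H^s(\Omega)^*$, the space $G(L^2(\Omega))$ is dense in $\tilde H^s(\Omega)$, and hence in $L^2(\Omega)$.

For $f,g\in C_c^\infty(\Omega_e)$, the solution and the DN map are given by
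$$u_f=f-G(\cB(f,\cdot)),\qquad\langle\Lambda_{M,A,q}f,g\rangle=\cB(u_f,g).$$

\begin{prop}\label{ker}
Let $k:=E_AK$. If $f,g\in C_c^\infty(\Omega_e)$ have disjoint supports, then
$$\langle\Lambda_{M,A,q}f,g\rangle=-2\iint N(x,x')g(x)f(x')\,dxdx',\qquad N(x,x'):=k(x,x')+2\langle k(x,\cdot),Gk(\cdot,x')\rangle_\Omega.$$
\end{prop}
\begin{proof}
We have $E_A(y,x)=\overline{E_A(x,y)}$. So for $u,v\in H^s(\R^n)$ with disjoint compact supports, (\ref{form}) becomes
\begin{equation}\label{disj}
\cB(u,v)=-2\iint k(x,y)v(x)u(y)\,dxdy.
\end{equation}
Hence $u_f-f=2G\int k(\cdot,x')f(x')\,dx'$. Now apply (\ref{disj}) to $\cB(f,g)$ and to $\cB(u_f-f,g)$.
\end{proof}

For $x,x'\in\Omega_e$ we define
\begin{equation}\label{R}
R_j(x,x'):=\langle K_j(x,\cdot),G_jK_j(\cdot,x')\rangle_\Omega.
\end{equation}
If both $x$ and $x'$ satisfy the condition in (\ref{clear}), then $N_j=E_jK_j+2R_j$ at $(x,x')$.

\subsection{Removing the phase between the measurement sets}

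The next lemma is needed only in case (b) of Theorem \ref{T1}.

\begin{lemma}\label{ray}
Suppose that $\Omega\cup S\subset B_r$ and $M_1=M_2=I$ outside $B_r$. Let $U_1,U_2$ be disjoint balls outside $\overline{B_{3r}}$. If $E_1K_1+2R_1=E_2K_2+2R_2$ a.e. in $U_2\times U_1$, then $K_1+2R_1=K_2+2R_2$ a.e. in $U_2\times U_1$.
\end{lemma}
\begin{proof}
\emph{Step 1.} Fix $z\in B_r$ and a unit vector $\omega$. For $\zeta>2r$ put
$$F_j(\zeta):=K_j(z+\zeta\omega,z-\zeta\omega),\qquad\rho_j(\zeta):=R_j(z+\zeta\omega,z-\zeta\omega).$$
We claim that these functions extend holomorphically to $\mathrm{Re}\,\zeta>2r$ and are bounded in $\mathrm{Re}\,\zeta\geq3r$.

We drop the index $j$. Let $Y^M_\lambda=\int_0^\infty e^{-\lambda t}p_t\,dt$ be the kernel of $(\cL_M+\lambda)^{-1}$. By Fubini's theorem,
\begin{equation}\label{res}
K_M(x,y)=C_s\int_0^\infty\lambda^sY_\lambda^M(x,y)\,d\lambda.
\end{equation}
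For $\phi\in H^1(B_r)$, extend $(M-I)\nabla\phi$ by zero and set
$$Q_\lambda\phi:=\phi+\big[(\cL_M+\lambda)^{-1}\nabla\cdot((M-I)\nabla\phi)\big]\big|_{B_r}.$$
The energy estimate for $\cL_M+\lambda$ gives, with $C$ independent of $\lambda>0$,
$$\|\nabla Q_\lambda\phi\|_{L^2(B_r)}\leq C\|\phi\|_{H^1(B_r)},\qquad\|Q_\lambda\phi\|_{L^2(B_r)}\leq C(1+\lambda^{-1/2})\|\phi\|_{H^1(B_r)}.$$
For $|x|>r$ let $y_{\lambda,x}:=Y^I_\lambda(\cdot,x)|_{B_r}$. The two resolvent identities for $\cL_M=-\Delta-\nabla\cdot(M-I)\nabla$ give, for distinct $x,x'$ outside $\overline{B_r}$,
\begin{equation}\label{resid}
Y_\lambda^M(\cdot,x)|_{B_r}=Q_\lambda y_{\lambda,x},\qquad Y^M_\lambda(x,x')-Y^I_\lambda(x,x')=-\int_{B_r}(M-I)\nabla Q_\lambda y_{\lambda,x'}\cdot\nabla y_{\lambda,x}.
\end{equation}
Taking the Fourier transform in the directions orthogonal to $\omega$, we have for $w\in B_r$
$$y_{\lambda,z\pm\zeta\omega}(w)=(2\pi)^{1-n}\int_{\omega^\perp}e^{i\eta\cdot(z-w)}\,\frac{e^{-\kappa(\zeta\pm\omega\cdot(z-w))}}{2\kappa}\,d\eta,\qquad\kappa:=\sqrt{\lambda+|\eta|^2}.$$
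Since $|z-w|<2r$, the right side is a holomorphic $H^1(B_r)$-valued function in $\mathrm{Re}\,\zeta>2r$. For $\mathrm{Re}\,\zeta\geq2r+\delta$ its norm is at most
$$C\int_{\omega^\perp}(1+\kappa^{-1})e^{-\delta\kappa}\,d\eta\leq C_\delta(1+\lambda^{-1/2})e^{-\delta\sqrt\lambda/2}.$$
Insert this in (\ref{resid}) and (\ref{res}). The function $\lambda^s(1+\lambda^{-1/2})^2e^{-\delta\sqrt\lambda/2}$ is integrable on $(0,\infty)$. Hence $K_M(\cdot,z\pm\zeta\omega)\in L^2(\Omega)$ and $(K_M-K_I)(z+\zeta\omega,z-\zeta\omega)$ extend holomorphically, and they are bounded in $\mathrm{Re}\,\zeta\geq2r+\delta$. The claim follows because $K_I(z+\zeta\omega,z-\zeta\omega)=C\zeta^{-n-2s}$ and the pairing in (\ref{R}) is bilinear.

\emph{Step 2.} Write $(x,x')\in U_2\times U_1$ as $(z+\zeta\omega,z-\zeta\omega)$ with $\zeta>0$. If $z\notin B_r$, then $E_1=E_2=1$ and there is nothing to prove. If $z\in B_r$, then $\zeta>2r$. For almost every pair $(z,\omega)$ arising in this second way, Fubini's theorem and analytic continuation give
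\begin{equation}\label{rayid}
e^{ia_1\zeta}F_1(\zeta)-e^{ia_2\zeta}F_2(\zeta)=2(\rho_2-\rho_1)(\zeta),\qquad\mathrm{Re}\,\zeta>2r,
\end{equation}
where $a_j:=2\omega\cdot A_j(z)$.

For large real $\zeta$ the $F_j$ are real, and (\ref{Kbd}) gives $F_1\geq c\zeta^{-n-2s}$ and $|\rho_j|\leq C\zeta^{-2n-4s}$. Multiply (\ref{rayid}) by $e^{-ia_2\zeta}$ and take imaginary parts. We get $\sin((a_1-a_2)\zeta)\to0$ as $\zeta\to+\infty$, so $a_1=a_2=:a$.

If $a=0$, then (\ref{rayid}) is the desired identity. If $a\neq0$, then $F:=F_1-F_2$ and $e^{ia\zeta}F$ are both bounded in $\mathrm{Re}\,\zeta\geq3r$. Thus $|F(3r+i\tau)|\leq C\min\{1,e^{a\tau}\}$, and
$$\int_\R\frac{\log|F(3r+i\tau)|}{1+\tau^2}\,d\tau=-\infty.$$
A bounded holomorphic function in a half-plane with this property is zero (Chapter II of \cite{Ga}). So $F_1=F_2$, and then $\rho_1=\rho_2$ by (\ref{rayid}).
\end{proof}

\section{Determining the Leading Coefficient}

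We now show that the two terms of $K+2R$ can be separated. The reason is that $\cL_x-\cL_{x'}$ annihilates $K$ but loses no information about $R$.

\begin{prop}\label{sep}
Suppose $M_1=M_2$ in $\Omega_\infty$. Let $U_1,U_2$ be balls whose closures are disjoint and lie in $\Omega_\infty$. Let $G_1,G_2$ be any bounded operators on $L^2(\Omega)$, and define $R_j$ by (\ref{R}). If
\begin{equation}\label{KR}
K_1+2R_1=K_2+2R_2\quad\text{a.e. in }U_2\times U_1,
\end{equation}
then
\begin{equation}\label{reseq}
(\cL_1+\lambda)^{-1}f=(\cL_2+\lambda)^{-1}f\ \text{ in }\Omega_\infty,\qquad f\in C_c^\infty(\Omega_\infty),\ \lambda>0.
\end{equation}
\end{prop}
\begin{proof}
On $C_c^\infty(\Omega_\infty)$ we write $\cL$ for $\cL_1=\cL_2$. For $f\in C_c^\infty(U_1)$ and $g\in C_c^\infty(U_2)$ put
\begin{align*}
\mathcal R(f,g)&:=\langle K_1g,G_1K_1f\rangle_\Omega-\langle K_2g,G_2K_2f\rangle_\Omega,\\
\Psi_{f,g}(t,\tau)&:=\langle e^{-\tau\cL_1}g,G_1e^{-t\cL_1}f\rangle_\Omega-\langle e^{-\tau\cL_2}g,G_2e^{-t\cL_2}f\rangle_\Omega,
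\end{align*}
where functions are restricted to $\Omega$ before $G_j$ is applied. By (\ref{small}) and (\ref{ibp}),
\begin{equation}\label{Psi}
|\Psi_{f,g}(t,\tau)|\leq C_{f,g}e^{-c/t-c/\tau},\qquad\mathcal R(\cL^af,\cL^bg)=\gamma_a\gamma_b\int_0^\infty\!\!\int_0^\infty\frac{\Psi_{f,g}(t,\tau)}{t^{1+s+a}\tau^{1+s+b}}\,dtd\tau.
\end{equation}
The hypothesis (\ref{KR}) says that
\begin{equation}\label{weak}
\langle(K_1-K_2)f,g\rangle+2\mathcal R(f,g)=0.
\end{equation}

Since $\cL_j$ is symmetric and commutes with its semigroup, $\langle K_j\cL f,g\rangle=\langle K_jf,\cL g\rangle$. Hence (\ref{weak}) gives
$$\mathcal R(\cL f,g)=\mathcal R(f,\cL g).$$
Apply this to $\cL^af$ and $\cL^bg$ for all $a,b\geq0$. By (\ref{Psi}) and Lemma \ref{mom} with $m=2$, we get $\Psi_{\cL f,g}=\Psi_{f,\cL g}$. In other words,
$$\partial_t\Psi_{f,g}=\partial_\tau\Psi_{f,g}.$$
So $\Psi_{f,g}$ is constant on each segment $t+\tau=\mathrm{const}$, and the bound in (\ref{Psi}) yields
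$$\Psi_{f,g}(t,\tau)=\lim_{\epsilon\to0^+}\Psi_{f,g}(\epsilon,t+\tau-\epsilon)=0.$$

Thus $\mathcal R=0$, and (\ref{weak}) gives $\langle(K_1-K_2)\cL^af,g\rangle=0$ for all $a\geq0$. By (\ref{ibp}) with $D=\bar U_2$ and Lemma \ref{mom} with $m=1$, we have $e^{-t\cL_1}f=e^{-t\cL_2}f$ in $U_2$ for all $t>0$.

Let $T_\lambda:=(\cL_1+\lambda)^{-1}-(\cL_2+\lambda)^{-1}$. Taking the Laplace transform in $t$, we get $T_\lambda f=0$ in $U_2$. For any $\phi\in C_c^\infty(\Omega_\infty)$, the function $T_\lambda\phi$ solves $(\cL+\lambda)T_\lambda\phi=0$ in the connected set $\Omega_\infty$. Unique continuation gives $T_\lambda f=0$ in $\Omega_\infty$ for all $f\in C_c^\infty(U_1)$. Since $T_\lambda$ is symmetric, $T_\lambda\phi=0$ in $U_1$ for all $\phi\in C_c^\infty(\Omega_\infty)$. A second use of unique continuation proves (\ref{reseq}).
\end{proof}

\begin{prop}\label{diffeo}
Suppose that $M_1=M_2$ in $\Omega_\infty$ and that (\ref{reseq}) holds. Then there is a smooth diffeomorphism $\Phi$ of $\R^n$, equal to the identity in $\Omega_\infty$, such that
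\begin{equation}\label{Kinv}
\det\Phi'=1,\qquad M_2\circ\Phi=\Phi'M_1\Phi'^{\,T},\qquad K_2(\Phi(x),\Phi(y))=K_1(x,y).
\end{equation}
If $M_1=M_2$ in $\R^n$, then $\Phi=\id$.
\end{prop}
\begin{proof}
Let $B$ be an open ball containing the compact set $\R^n\setminus\Omega_\infty$. Let $v_1\in C^\infty(\bar B)$ solve $(\cL_1+\lambda)v_1=0$ with arbitrary smooth boundary values, and extend it to a function in $C_c^\infty(\R^n)$. Then $f:=(\cL_1+\lambda)v_1$ vanishes in $B$, so $f\in C_c^\infty(\Omega_\infty)$. The function $v_2:=(\cL_2+\lambda)^{-1}f$ solves $(\cL_2+\lambda)v_2=0$ in $B$, and it equals $v_1$ near $\partial B$ by (\ref{reseq}). Hence the boundary DN maps of $\cL_j+\lambda$ in $B$ agree for all $\lambda>0$.

Put $\fg_j:=M_j^{-1}$, $\mu_j:=(\det M_j)^{1/4}$ and $V_j:=\mu_j^{-1}\Delta_{\fg_j}\mu_j$. Then $dx=\mu_j^2\,d\mathrm{vol}_{\fg_j}$, and the Liouville transformation gives
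$$\mu_j\cL_j\mu_j^{-1}=-\Delta_{\fg_j}+V_j.$$
Since $M_1=M_2$ near $\partial B$, Proposition \ref{BC} applies. Let $\Phi$ be the isometry it provides. It fixes $\partial B$ and maps geodesics normal to $\partial B$ to geodesics normal to $\partial B$, so it is the identity near $\partial B$. We extend it by the identity to an isometry $(\R^n,\fg_1)\to(\R^n,\fg_2)$. This is the second identity in (\ref{Kinv}).

Two local isometries of a connected manifold coincide if they agree in a nonempty open set. Comparing $\Phi$ with the inclusion of $\Omega_\infty$ gives $\Phi=\id$ in $\Omega_\infty$. For the same reason, $\Phi=\id$ in $\R^n$ if $M_1=M_2$ in $\R^n$.

Next, $\mu_2\circ\Phi$ is annihilated by $-\Delta_{\fg_1}+V_1$ in $B$. So $u:=(\mu_2\circ\Phi)/\mu_1$ solves $\cL_1u=0$ in $B$ with $u=1$ on $\partial B$, and thus $u=1$. Taking determinants in the second identity in (\ref{Kinv}) gives $(\det\Phi')^2=u^4=1$, and $\det\Phi'=1$ by continuity.

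Finally, $v\mapsto v\circ\Phi$ is unitary on $L^2(\R^n)$, preserves $H^1(\R^n)$, and carries the quadratic form of $\cL_2$ to that of $\cL_1$. It therefore intertwines the heat semigroups, which proves the last identity in (\ref{Kinv}).
\end{proof}

\section{Diffeomorphisms Preserving the Magnetic Phase}

In this section $\Phi$ is a smooth diffeomorphism of $\R^n$ with $\Phi=\id$ in $\Omega_\infty$, $\Phi(\Omega)=\Omega$ and $\det\Phi'=1$. Note that $\Phi-\id$ and $\Phi^{-1}-\id$ vanish to infinite order on $\Gamma:=\partial\Omega_\infty\subset\partial\Omega$.

\subsection{Recovery of the magnetic potential}

\begin{lemma}\label{mid}
Every $z\in\frac12(\Omega+\Omega)$ is the midpoint of two points of $\Gamma$.
\end{lemma}
\begin{proof}
The compact set $D:=\R^n\setminus\Omega_\infty$ is connected because $\bar\Omega$ is connected. Two closed connected sets covering $\R^n$ have connected intersection (the unicoherence of $\R^n$). Hence $\Gamma=D\cap\overline{\Omega_\infty}$ is connected.

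Let $\sigma(x):=2z-x$ and suppose that $\sigma(\Gamma)\cap\Gamma=\emptyset$. Then $\sigma(\Gamma)$ lies either in the interior of $D$ or in $\Omega_\infty$. A point $p\in D$ at maximal distance from $z$ belongs to $\Gamma$. The point $\sigma(p)$ is at the same distance from $z$, so it is not interior to $D$. Thus $\sigma(\Gamma)\subset\Omega_\infty$, which means that $\sigma(D)\cap\Gamma=\emptyset$. The connected set $\sigma(D)$ contains $\sigma(p)\in\Omega_\infty$, so $\sigma(D)\subset\Omega_\infty$. This contradicts $\sigma(\Omega)\cap\Omega\neq\emptyset$.
\end{proof}

\begin{prop}\label{Aeq}
Let $A_1,A_2\in L^\infty(\R^n;\R^n)$. If $E_2(\Phi(x),\Phi(y))=E_1(x,y)$ a.e. in $\Omega\times\Omega$, then $A_1=A_2$ a.e. in $\frac12(\Omega+\Omega)$.
\end{prop}
\begin{proof}
Let $z_0\in\frac12(\Omega+\Omega)$ be a Lebesgue point of $A_1$ and $A_2$. By Lemma \ref{mid}, $z_0=\frac12(x_0+y_0)$ with $x_0,y_0\in\Gamma$. Since $\Omega$ is Lipschitz, there is $c>0$ such that for every small $\delta$ we can find balls
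$$B_{c\delta}(x_\delta)\subset\Omega\cap B_\delta(x_0),\qquad B_{c\delta}(y_\delta)\subset\Omega\cap B_\delta(y_0).$$
We use the coordinates $z=\frac12(x+y)$, $h=x-y$, in which $dxdy=dzdh$ and $E_j=e^{ih\cdot A_j(z)}$. Let $(z_\delta,h_\delta)$ correspond to $(x_\delta,y_\delta)$, and let $h_0:=x_0-y_0$. Fix $0\leq\chi\in C_c^\infty(B_{c/2})$ with $\int\chi=1$, and set
$$\psi_\delta:=\delta^{-2n}\chi\Big(\frac{z-z_\delta}\delta\Big)\chi\Big(\frac{h-h_\delta}\delta\Big).$$
This function is supported in $B_{c\delta}(x_\delta)\times B_{c\delta}(y_\delta)$.

Let $|\alpha|\leq1$ and $\psi:=\partial_h^\alpha\psi_\delta$. The hypothesis and $\det\Phi'=1$ give
$$\iint(E_1-E_2)\psi\,dxdy=\iint E_2(x,y)\big[\psi(\Phi^{-1}(x),\Phi^{-1}(y))-\psi(x,y)\big]\,dxdy.$$
For small $\delta$ the last integrand is supported in $B_{2\delta}(x_0)\times B_{2\delta}(y_0)$. On these balls $|\Phi^{-1}-\id|\leq C\delta^3$, while $|\nabla\psi|\leq C\delta^{-2n-2}$. So the integral has modulus at most $C\delta$. Integrating by parts in $h$ on the left, we obtain
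$$\iint\big(A_1(z)^\alpha e^{ih\cdot A_1(z)}-A_2(z)^\alpha e^{ih\cdot A_2(z)}\big)\psi_\delta\,dzdh\to0\qquad\text{as }\delta\to0.$$
Here $\psi_\delta$ is a probability density bounded by $C\delta^{-2n}$ and supported within distance $C\delta$ of $(z_0,h_0)$. Since $z_0$ is a Lebesgue point and $(a,h)\mapsto a^\alpha e^{ih\cdot a}$ is locally Lipschitz, it follows that
$$A_1(z_0)^\alpha e^{ih_0\cdot A_1(z_0)}=A_2(z_0)^\alpha e^{ih_0\cdot A_2(z_0)},\qquad|\alpha|\leq1.$$
Dividing the identities with $|\alpha|=1$ by the one with $\alpha=0$ gives $A_1(z_0)=A_2(z_0)$.
\end{proof}

\subsection{Rigidity}

\begin{prop}\label{rig1}
If $A$ is nondegenerate and $E_A(\Phi(x),\Phi(y))=E_A(x,y)$ a.e. in $\Omega\times\Omega$, then $\Phi=\id$ in $\Omega$.
\end{prop}
\begin{proof}
Let $Z$ be the set of points of $\bar\Omega$ at which $\Phi-\id$ vanishes to infinite order. It is closed and contains $\Gamma$. Since $\bar\Omega$ is connected, it suffices to show that $Z$ is open in $\bar\Omega$.

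Let $x_0\in Z$. The function $\theta(x,y):=(x-y)\cdot A(\frac{x+y}2)$ is smooth near $(x_0,x_0)$ and vanishes at that point. So for $x,y\in\Omega$ near $x_0$, equality of the exponentials implies $\theta(\Phi(x),\Phi(y))=\theta(x,y)$. Apply $\partial_y^\alpha$ and let $y\to x_0$ within $\Omega$. Since $\Phi$ and $\id$ have the same Taylor series at $x_0$, we get
\begin{equation}\label{theta}
\theta_\alpha(\Phi(x))=\theta_\alpha(x),\qquad\theta_\alpha:=(\partial_y^\alpha\theta)(\cdot,x_0),
\end{equation}
for all $\alpha$ and all $x\in\Omega$ near $x_0$.

Suppose that $v\cdot\nabla\theta_\alpha(x_0)=0$ for every $\alpha$. Then $h\mapsto v\cdot(\nabla_x\theta)(x_0,x_0+2h)$ vanishes to infinite order at $h=0$. This is the function (\ref{nondeg}) at $x_0$, so $v=0$. Hence the gradients $\nabla\theta_\alpha(x_0)$ span $\R^n$, and some $n$ of the functions $\theta_\alpha$ form a coordinate system near $x_0$. By (\ref{theta}), $\Phi(x)=x$ for all $x\in\Omega$ near $x_0$. Thus $Z$ contains a neighborhood of $x_0$ in $\bar\Omega$.
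\end{proof}

\begin{lemma}\label{generic}
For every open set $V\supset\bar\Omega$, the nondegenerate potentials form an open dense subset of $C_c^\infty(V;\R^n)$.
\end{lemma}
\begin{proof}
Openness follows from the compactness of $\bar\Omega\times S^{n-1}$. For density, fix $A$ and let $\mathcal P$ be the space of $\R^n$-valued polynomials of degree less than $2n$. Cover $S^{n-1}$ by finitely many open sets, on each of which a unit vector $w\perp v$ can be chosen smoothly in $v$. On each of them, let $F(x,v,P)\in\R^{2n}$ consist of the first $2n$ Taylor coefficients at $\tau=0$ of
$$\tau\mapsto v\cdot(A+P)(x+\tau w)-\tau w\cdot(\partial_v(A+P))(x+\tau w).$$
The map $F$ is affine in $P$, and the polynomial $P(y)=((y-x)\cdot w)^mv$ contributes exactly $\tau^m$. So $F$ is a submersion, and $F^{-1}(0)$ is a manifold of dimension $\dim\mathcal P-1$. Its projection to $\mathcal P$ has measure zero. If $\chi\in C_c^\infty(V)$ equals $1$ near $\bar\Omega$, then $A+\chi P$ is therefore nondegenerate for almost every $P\in\mathcal P$.
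\end{proof}

The second rigidity statement needs no smoothness of $A$.

\begin{prop}\label{rig2}
Let $A\in L^\infty(\R^n;\R^n)$ be nonzero with compact support. If $E_A(\Phi(x),\Phi(y))=E_A(x,y)$ a.e. in $\R^n\times\R^n$, then $\Phi=\id$.
\end{prop}
\begin{proof}
Let $\Sigma:=2\supp A$, a compact set of positive measure. If $A(z)\neq0$, then $e^{ih\cdot A(z)}\neq1$ for almost every $h$. So the support of $E_A-1$ is $\{(x,y):x+y\in\Sigma\}$. The diffeomorphism $\Phi\times\Phi$ maps this support onto itself, that is,
$$\Phi(\Sigma-x)=\Sigma-\Phi(x),\qquad x\in\R^n.$$
Let $T:=\Sigma-\Sigma$. Since $x+T=\bigcup_{y\in\Sigma-x}(\Sigma-y)$, two applications of the last identity give $\Phi(x+T)=\Phi(x)+T$. By induction,
$$\Phi(x+T_m)=\Phi(x)+T_m,\qquad T_m:=T+\dots+T\quad(m\text{ terms}).$$
By Steinhaus' theorem, $T$ contains a ball centered at the origin. So for fixed $x$ and large $m$, the set $x+T_m$ contains $\R^n\setminus\Omega_\infty$. Its complement is then fixed pointwise by $\Phi$, and hence $\Phi(x+T_m)=x+T_m$. Thus the nonempty compact set $T_m$ is invariant under translation by $\Phi(x)-x$, which forces $\Phi(x)=x$.
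\end{proof}

\section{Proof of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{T1}]
\emph{Step 1: the leading coefficient.} The conditions on $(x_1,x_2)$ are open. So we can choose balls $U_j$, with disjoint closures $\bar U_j\subset W_j\cap\Omega_\infty$, such that these conditions hold at every point of $\bar U_1\times\bar U_2$. By (\ref{data}), (\ref{clear}) and Proposition \ref{ker},
$$E_1K_1+2R_1=E_2K_2+2R_2\quad\text{a.e. in }U_2\times U_1.$$
This implies (\ref{KR}) in all three cases. In case (a), $E_1=E_2=1$ in $U_2\times U_1$. In case (b), we apply Lemma \ref{ray}. In case (c), $K_1=K_2$ and $E_1=E_2$ in $U_2\times U_1$, so $R_1=R_2$ there.

Propositions \ref{sep} and \ref{diffeo} now give a diffeomorphism $\Phi$ that is the identity in $\Omega_\infty$ and satisfies (\ref{Kinv}). If $M_1=M_2$ in $\R^n$, then $\Phi=\id$.

\emph{Step 2: the Green operator.} Let $D:=\R^n\setminus\Omega_\infty$ and $Ju:=u\circ\Phi$. The operator $J$ is invertible on $L^2(D)$ and preserves the pairing. We regard $G_j$ as an operator on $L^2(D)$ by restricting to $\Omega$ and extending by zero. By (\ref{Kinv}), $JK_2(\cdot,x)=K_1(\cdot,x)$ for $x\in\Omega_\infty$, and $K_1=K_2$ in $\Omega_\infty\times\Omega_\infty$. So (\ref{KR}) becomes
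$$\langle K_1g,(G_1-JG_2J^{-1})K_1f\rangle_D=0,\qquad f\in C_c^\infty(U_1),\ g\in C_c^\infty(U_2).$$
By Lemma \ref{dense},
\begin{equation}\label{Geq}
G_1=JG_2J^{-1}.
\end{equation}
The closures of the ranges of the two sides are $L^2(\Omega)$ and $L^2(\Phi^{-1}(\Omega))$. Hence the open sets $\Omega$ and $\Phi^{-1}(\Omega)$ differ by a null set, and so they have the same closure. Each is the interior of its closure, so $\Phi(\Omega)=\Omega$. In particular $J$ is an automorphism of $\tilde H^s(\Omega)$.

\emph{Step 3: the potentials.} For $\phi\in L^2(\Omega)$ and $v\in\tilde H^s(\Omega)$, (\ref{Geq}) gives
$$\cB_1(JG_2\phi,Jv)=\cB_1(G_1J\phi,Jv)=\langle J\phi,Jv\rangle_\Omega=\langle\phi,v\rangle_\Omega=\cB_2(G_2\phi,v).$$
Since $G_2(L^2(\Omega))$ is dense in $\tilde H^s(\Omega)$,
\begin{equation}\label{Beq}
\cB_1(Ju,Jv)=\cB_2(u,v),\qquad u,v\in\tilde H^s(\Omega).
\end{equation}
Take $u,v\in C_c^\infty(\Omega)$ with disjoint supports. By (\ref{disj}), (\ref{Kinv}) and a change of variables,
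$$\iint\big(E_1(x,y)-E_2(\Phi(x),\Phi(y))\big)K_1(x,y)\,Jv(x)\,Ju(y)\,dxdy=0.$$
As $K_1>0$, this proves the last identity in (\ref{gauge}).

Now let $u,v\in C_c^\infty(\Omega)$ be arbitrary. Outside $\Omega\times\Omega$, the integrand of the double integral in (\ref{form}) does not depend on the unimodular factor $E_A$. After the change of variables, the double integrals on the two sides of (\ref{Beq}) are therefore equal. What remains is
$$\int_\Omega(q_1-q_2\circ\Phi)\,Ju\,Jv=0,$$
so $q_1=q_2\circ\Phi$. Finally, Proposition \ref{Aeq} gives $A_1=A_2$ a.e. in $\frac12(\Omega+\Omega)$.
\end{proof}

\begin{remark}
The gauge in Theorem \ref{T1} cannot be reduced in general. Any $\Phi$ with the properties listed in the theorem satisfies (\ref{Kinv}), (\ref{Beq}) and (\ref{Geq}), and hence (\ref{KR}) holds. In case (a), this gives (\ref{data}) for $W_j=U_j$.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T2}]
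We keep the notation of the previous proof. Since $M_1=M_2$ in $\Omega_e$, it suffices by (\ref{gauge}) to show that $\Phi=\id$ in $\Omega$, and in case (ii) that $A_1=A_2$ in $\R^n$. By Theorem \ref{T1}, $E_1=E_2$ a.e. in $\Omega\times\Omega$. Hence
\begin{equation}\label{Einv}
E_1(\Phi(x),\Phi(y))=E_1(x,y)
\end{equation}
a.e. in $\Omega\times\Omega$. Case (i) now follows from Proposition \ref{rig1}.

In case (ii) we have $\Omega_\infty=\Omega_e$. We first show that $A_1=A_2$ in $\R^n$. If $A_1=A_2$ in $\Omega_e$, this follows from Theorem \ref{T1}. If $W_1=\Omega_e$, choose $r$ with $\Omega\cup S\subset B_r$. By (\ref{Kinv}) and (\ref{Geq}), $K_1=K_2$ and $R_1=R_2$ in $\Omega_e\times\Omega_e$. So (\ref{data}) and Proposition \ref{ker} give $E_1(x,x')=E_2(x,x')$ for almost all $|x|,|x'|>3r$. Thus, for almost every $z$, we have $e^{ih\cdot A_1(z)}=e^{ih\cdot A_2(z)}$ for all large $|h|$. This implies $A_1(z)=A_2(z)$.

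Write $E:=E_1=E_2$. Since $W_2=\Omega_e$, we have $N_1=N_2$ a.e. in $(\Omega_e\setminus\bar U_1)\times U_1$. The terms $EK_j$ agree there. By (\ref{Kinv}) and (\ref{Geq}), the remaining terms give, for almost every $x\in\Omega_e\setminus\bar U_1$,
$$\int_\Omega\big(E(x,y)-E(x,\Phi(y))\big)K_1(x,y)\,(G_1K_1f)(y)\,dy=0,\qquad f\in C_c^\infty(U_1).$$
The functions $G_1K_1f$ are dense in $L^2(\Omega)$, by Lemma \ref{dense} and the density of the range of $G_1$. So $E(x,\Phi(y))=E(x,y)$ for almost every $y\in\Omega$. For $x\in\bar U_1$ both sides equal $1$.

Hence (\ref{Einv}) holds a.e. in $\Omega_e\times\Omega$. It holds a.e. in $\Omega\times\Omega_e$ by complex conjugation, and it is trivial in $\Omega_e\times\Omega_e$. Since $\partial\Omega$ is a null set, Proposition \ref{rig2} gives $\Phi=\id$.
\end{proof}

We end by showing that the strong uniqueness property (Corollary 5.3 in \cite{Li1}) can fail near a point that violates (\ref{clear}).

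\begin{prop}\label{fail}
Let $x_0\in\Omega_e$ and $y_0\in\Omega$, and let $V$ be a neighborhood of $z_0:=\frac12(x_0+y_0)$. There are $A\in L^\infty(\R^n;\R^n)$ supported in $V$ and $0\neq u\in C_c^1(\Omega)$ such that $\cL^s_{I,A}u=0$ near $x_0$.
\end{prop}
\begin{proof}
Choose $a\in\R^n$ such that $b(x,y):=(e^{ia\cdot(x-y)}-1)K_I(x,y)$ is nonzero at $(x_0,y_0)$. Let $A=a$ on a cube $z_0+[0,\ell]^n\subset V$ and $A=0$ elsewhere. Let $X$ be the Banach space of $C^{n+1}$ functions supported in $\overline{B_3}$. For $w\in X$ and small $\epsilon>0$ put
$$u(y):=\partial_{y_1}\cdots\partial_{y_n}\big[w((y-y_0)/\epsilon)\big].$$
If $x=x_0-\epsilon\xi$ with $|\xi|\leq2$, then
$$-\tfrac12\cL^s_{I,A}u(x)=\int K_I(x,y)u(y)\,dy+\int_{\{y\geq y_0+\epsilon\xi\}}b(x,y)u(y)\,dy,$$
where the inequality is taken componentwise.

Integrate by parts once in each variable. The corner of the orthant contributes $(-1)^nb(x_0-\epsilon\xi,y_0+\epsilon\xi)w(\xi)$. Every other term integrates $w((y-y_0)/\epsilon)$ against a fixed smooth function in at least one variable, so it gains a factor $\epsilon$ on rescaling. Hence
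$$-\tfrac12\cL^s_{I,A}u(x_0-\epsilon\xi)=(-1)^nb(x_0,y_0)(w+T_\epsilon w)(\xi),\qquad\|T_\epsilon w\|_{C^{n+1}(\overline{B_2})}\leq C\epsilon\|w\|_X,$$
with $T_\epsilon$ linear.

Take $\chi\in C_c^\infty(B_2)$ equal to $1$ in $B_1$, and $0\neq w_0\in X$ vanishing in $B_2$. For small $\epsilon$, a Neumann series solves $w+\chi T_\epsilon w=w_0$ in $X$. Then $w+T_\epsilon w=0$ in $B_1$, so $\cL^s_{I,A}u=0$ in $B_\epsilon(x_0)$. Since $w$ is nonzero and has compact support, $u\neq0$.
\end{proof}

\end{document}
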